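\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\ov}{\overline}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}

\title[Divergent normal forms at a CR singular point]
{Explicit real submanifolds with divergent normal forms at a CR singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong and Stolovitch proved that there is a real analytic submanifold of $\cc^6$ with a non-resonant elliptic CR singularity whose associated reversible map has only divergent Poincar\'e-Dulac normal forms. We give a short proof. The submanifold is explicit, its non-resonant elliptic eigenvalues can be prescribed, and the divergence is read off from one series with non-negative coefficients. A variant gives such submanifolds in $\cc^4$, a case that Gong and Stolovitch left open.
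\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A CR singularity of a real submanifold of $\cc^n$ is a point near which the dimension of the complex tangent space is not constant. The first models, due to Bishop~\cite{Bi65}, are the quadrics
$$
z_2=|z_1|^2+\gamma(z_1^2+\ov z_1^2),
$$
which are called elliptic for $0\leq\gamma<1/2$. Moser and Webster~\cite{MW83} attached a pair of holomorphic involutions to each real analytic perturbation of such a quadric with $\gamma\neq0$. For $0<\gamma<1/2$ they brought the pair to a normal form by a convergent transformation.

Gong and Stolovitch~\cite{GS16,GS19} extended this theory to $2p$-dimensional submanifolds of $\cc^{2p}$ with a $p$-dimensional complex tangent space. They discovered that for $p=3$, even in the elliptic case, \emph{every} normal form of the composition of the two involutions may diverge. See \cite[Theorems 1.4 and 6.6]{GS19}, and \cite[Theorem 10.12]{GS26} for a recent account. The purpose of this paper is to give a simple and self-contained proof of that theorem.

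\subsection{Basic invariants}
We use the terminology of \cite{GS19}. Let $M$ be a germ of real analytic submanifold of $\cc^{2p}$ of the form
\begin{equation}\label{M}
M\colon z''=E(z',\ov z'),\qquad z',z''\in\cc^p,\quad E=O(2).
\end{equation}
Its complexification has coordinates $(z',w')\in\cc^{2p}$ and carries the maps
$$
\pi_1(z',w')=(z',E(z',w')),\qquad \rho_0(z',w')=(\ov w',\ov z').
$$
\emph{Condition B} says that the quadratic part of $E(0,w')$ vanishes only at $w'=0$. \emph{Condition D} says that $\pi_1$ has the maximum number $2^p$ of deck transformations, that is, of biholomorphic germs $\tau$ with $\pi_1\tau=\pi_1$. Under these conditions, $\tau_1$ denotes the deck transformation whose set of fixed points has dimension $p$. The map \emph{associated to $M$} is
$$
\sigma=\tau_1\tau_2,\qquad \tau_2=\rho_0\tau_1\rho_0 .
$$
For a \emph{pure elliptic} complex tangent, the eigenvalues of $\sigma$ are $\mu_1^{\pm1},\dots,\mu_p^{\pm1}$ with all $\mu_j>1$. One calls $M$ \emph{non-resonant} if
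\begin{equation}\label{nr}
\mu^Q\neq1\qquad\text{for all } Q\in\zz^p\setminus\{0\}.
\end{equation}
A \emph{Poincar\'e-Dulac normal form} of $\sigma$, or briefly a normal form, is the expression $\sigma^*=\Psi^{-1}\sigma\Psi$ of $\sigma$ in any formal coordinates in which it commutes with its linear part. The invertible formal map $\Psi$ need not respect the involutions.

\subsection{Divergence of all normal forms}
The theorem of Gong and Stolovitch is the following statement for $p=3$ and one specially constructed $\mu$.

\begin{thm}\label{main}
Let $p\geq3$ and let $\mu_1,\dots,\mu_p>1$ satisfy \eqref{nr}. There is a real analytic submanifold $M\subset\cc^{2p}$ of the form \eqref{M} with the following properties.
\begin{enumerate}
\item[(i)] $M$ is a higher order perturbation of a product of elliptic Bishop quadrics and satisfies conditions B and D. Its associated map $\sigma$ has eigenvalues $\mu_1^{\pm1},\dots,\mu_p^{\pm1}$.
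\item[(ii)] Every Poincar\'e-Dulac normal form of $\sigma$ diverges.
\end{enumerate}
\end{thm}

One more paragraph of proof answers the question about $\cc^4$ raised in \cite[\S1.5]{GS19}.

\begin{thm}\label{four}
Theorem~\ref{main} also holds for $p=2$.
\end{thm}

\subsection{The example}
Put $\om_j=\log\mu_j>0$ and number the eigenvalues so that $\om_2<\om_1$. By \eqref{nr}, $\om_2/\om_1$ is irrational. In coordinates $(\xi,\eta)\in\cc^p\times\cc^p$, set
$$
D_j=\xi_j\pd_{\xi_j}-\eta_j\pd_{\eta_j},\qquad \zeta_j=\xi_j\eta_j,\qquad s=\zeta_1\zeta_2 .
$$
For $n\geq1$ let $k_n=\lfloor n\om_2/\om_1\rfloor$, so that $0\leq k_n<n$. Define
\begin{equation}\label{f}
\begin{gathered}
m_n=\xi_1^{n-k_n}\eta_1^{n+k_n}\xi_2^{2n},\qquad
m_n^*=\eta_1^{n-k_n}\xi_1^{n+k_n}\eta_2^{2n},\\
f=\sum_{n\geq1}(m_n+m_n^*).
\end{gathered}
\end{equation}
The series $f$ converges in the unit polydisc. Our map $\sigma$ is the time-one map of the holomorphic vector field
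\begin{equation}\label{X}
X=\sum_{j=1}^p\om_jD_j+sD_1+tfD_2+tD_3,\qquad t=\zeta_3 .
\end{equation}
When $p=2$, we omit the term $tD_3$ and let $t$ be a real constant. Sections~\ref{secinv} and~\ref{secnf} treat both cases at once.

In section~\ref{secinv} we write down $M$ in terms of the flow of $X$. In section~\ref{secnf} we find all normal forms of $\sigma$. Since $X$ preserves every $\zeta_j$, a single linear equation normalizes it, and the first three frequencies of the result are
$$
\om_1+s,\qquad \om_2+a(s,t),\qquad \om_3+t .
$$
The key point is that each monomial of $f$ has the same degree in $(\xi_1,\eta_1)$ as in $(\xi_2,\eta_2)$. This forces $a$ to depend on $\zeta_1,\zeta_2$ only through $s$. Thus $a$ expresses the second frequency as a function of the other two, and such a relation survives the passage to any other normal form. In section~\ref{secdiv} we compute the coefficient of $t^2$ in $a$ and see that it diverges.

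The proof in \cite{GS19} constructs eigenvalues with exceptionally small divisors. It then chooses the perturbation inductively, while estimating coefficients through two sequences of normalizations and a further reduction to a unique normal form. None of these steps is needed here.

\subsection{Related work}
For Hamiltonian systems and symplectic maps, divergent Birkhoff normal forms were obtained by Gong~\cite{Go12}, Krikorian~\cite{Kr22} and Fayad~\cite{Fa23}. The shape of \eqref{X} is borrowed from Fayad's explicit Hamiltonians, in which one conserved action multiplies a sum of nearly resonant monomials and another one shifts a frequency. Those results concern a normal form that is unique. Here a much larger group of transformations has to be dealt with, and this is the purpose of the balance of degrees in \eqref{f}.

Divergence caused by poles accumulating at the origin goes back to Poincar\'e; see the introduction of \cite{GvS26}. Section~\ref{secinv} is a special case of the realization procedure of \cite{MW83,GS16}. The parameter argument, which is used only for Theorem~\ref{four}, is that of Ilyashenko~\cite{Il79} and P\'erez-Marco~\cite{PM03}. Chen~\cite{Ch26} recently applied it to the linearization problem for hyperbolic Bishop surfaces. We prove everything that we need from these sources.

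\subsection{Notation}
All maps are germs or formal maps fixing the origin, and juxtaposition of maps is composition. We write $O(d)$ for terms of degree at least $d$. We set $\zeta=(\zeta_1,\dots,\zeta_p)$ and
$$
T(\xi,\eta)=(\eta,\xi),\qquad \rho(\xi,\eta)=(\ov\eta,\ov\xi),\qquad
S(\xi,\eta)=(\mu\xi,\mu^{-1}\eta).
$$
Products and powers of vectors are taken componentwise.

\section{Moser-Webster involutions from a reversible flow}\label{secinv}

Let $\phi^u$ be the flow of $X$ at real time $u$. Its linear part is $(\mu^u\xi,\mu^{-u}\eta)$. The involution $T$ sends $D_j$ to $-D_j$ and leaves $s,t,f$ unchanged, so it sends $X$ to $-X$. Moreover, $X$ has real Taylor coefficients. Hence
\begin{equation}\label{rev}
T\phi^uT=\phi^{-u},\qquad \rho\phi^u\rho=\phi^{-u},\qquad \rho T=T\rho .
\end{equation}
Define
$$
\pi(\xi,\eta)=\bigl(\xi+\eta,(\xi-\eta)^2\bigr),\qquad P=(P',P'')=\pi\phi^{-1/4}.
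$$

\begin{lemma}\label{real}
The germ $M=\{P(\xi,\ov\xi)\colon \xi\in(\cc^p,0)\}$ has the form \eqref{M} and satisfies assertion \textup{(i)} of Theorem~\ref{main}. In suitable holomorphic coordinates, its associated map is $\sigma=\phi^1$.
\end{lemma}

\begin{proof}
Consider the holomorphic map $(z',w')=G(\xi,\eta)$ given by $G=(P',\ov{P'\rho})$. It satisfies $G\rho=\rho_0G$. With $\la=\mu^{1/2}$, $x=\mu^{-1/4}\xi$ and $y=\mu^{1/4}\eta$, its linear part is
$$
z_j=x_j+y_j,\qquad w_j=\la_jx_j+\la_j^{-1}y_j .
$$
Since $\la_j>1$, the germ $G$ is invertible. It maps $\{\eta=\ov\xi\}$ onto $\{w'=\ov z'\}$. Thus $M$ is given by \eqref{M} with $E=P''G^{-1}$.

Put $\gamma_j=(\la_j+\la_j^{-1})^{-1}\in(0,1/2)$. To first order we have $z_j-2\gamma_jw_j=\gamma_j(\la_j^{-1}-\la_j)(x_j-y_j)$, and therefore
$$
E_j(z',w')=c_j(z_j-2\gamma_jw_j)^2+O(3),\qquad c_j>0 .
$$
This gives condition B. After rescaling the coordinates and adding a multiple of $z_j^2$ to $z_j''$, the quadratic part of $E_j$ becomes that of the Bishop quadric with invariant $\gamma_j$.

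In the coordinates $(\xi,\eta)$, the maps $\pi_1$ and $\rho_0$ become $\pi\phi^{-1/4}$ and $\rho$. The deck transformations of $\pi$ are the $2^p$ maps that preserve each $\xi_j+\eta_j$ and multiply each $\xi_j-\eta_j$ by $\pm1$. Among them, only $T$ has a $p$-dimensional set of fixed points. Hence condition D holds, and \eqref{rev} gives
$$
\tau_1=\phi^{1/4}T\phi^{-1/4}=\phi^{1/2}T,\qquad
\tau_2=\rho\tau_1\rho=T\phi^{1/2}.
$$
So $\sigma=\tau_1\tau_2=\phi^1$, and its linear part is $S$.
\end{proof}

\section{Formal normal forms of the map $\sigma$}\label{secnf}

\subsection{One normal form}
Call a monomial in $\xi_1,\eta_1,\xi_2,\eta_2$ \emph{balanced} if its degree in $(\xi_1,\eta_1)$ equals its degree in $(\xi_2,\eta_2)$. The formal series in balanced monomials form a ring $\mathcal R$. It contains $s$ and $f$, and it is preserved by $D_1$ and $D_2$.

A balanced monomial $m$ satisfies $D_1m=km$ and $D_2m=lm$ for some integers $k,l$. We have $k=l=0$ exactly when $m$ is a power of $s$. For $h\in\mathcal R$, let $[h]\in\cc[[s]]$ be the sum of the terms of $h$ with $k=l=0$. Define $L\colon\mathcal R\to\mathcal R$ term by term by
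\begin{equation}\label{L}
Lm=\frac{m}{k(\om_1+s)+l\om_2}\quad\text{if }(k,l)\neq(0,0),\qquad Lm=0\quad\text{otherwise}.
\end{equation}
The denominator is a unit of $\cc[[s]]$ because $\om_2/\om_1$ is irrational. So $L$ is well defined and does not lower the order of a series. Since $D_1s=D_2s=0$, we have
\begin{equation}\label{hom}
X_0Lh=h-[h],\qquad X_0:=(\om_1+s)D_1+\om_2D_2 .
\end{equation}
We let all these operators act coefficientwise on $\mathcal R[[t]]$, regarding $t$ for the moment as an indeterminate. Set
\begin{equation}\label{g}
g=\sum_{n\geq1}t^n(-fD_2L)^{n-1}f,\qquad v=-Lg,\qquad a(s,t)=[g].
\end{equation}
Here $fD_2L$ is the operator $h\mapsto f\cdot D_2(Lh)$. Since $f=O(4)$, the coefficient of $t^n$ in $g$ is $O(4n)$. We may therefore substitute either $\zeta_3$ or a constant for $t$ in \eqref{g}.

\begin{lemma}\label{one}
The map $\sigma$ is formally conjugate to
$$
\hat\sigma\colon\ \xi_j'=e^{\Om_j(\zeta)}\xi_j,\quad \eta_j'=e^{-\Om_j(\zeta)}\eta_j,\qquad 1\leq j\leq p,
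$$
where $\Om_1=\om_1+s$, $\Om_2=\om_2+a(s,t)$, $\Om_3=\om_3+t$ if $p\geq3$, and $\Om_j=\om_j$ for $j>3$.
\end{lemma}

\begin{proof}
By \eqref{g} we have $g=tf-tfD_2Lg=tf+tfD_2v$. Also $D_jv=0$ for $j\geq3$. So \eqref{hom} gives
$$
Xv=X_0v+tfD_2v=(a-g)+(g-tf)=a-tf .
$$
Take new formal coordinates $\tilde\xi_2=e^{v}\xi_2$, $\tilde\eta_2=e^{-v}\eta_2$, and $\tilde\xi_j=\xi_j$, $\tilde\eta_j=\eta_j$ for $j\neq2$. Then for all $j$,
$$
\tilde\xi_j\tilde\eta_j=\zeta_j,\qquad X\tilde\xi_j=\Om_j(\zeta)\tilde\xi_j,\qquad X\tilde\eta_j=-\Om_j(\zeta)\tilde\eta_j .
$$
The identity $\pd_u(h\circ\phi^u)=(Xh)\circ\phi^u$ holds coefficientwise for every formal series $h$. Since $\zeta\circ\phi^u=\zeta$, it yields $\tilde\xi_j\circ\phi^u=e^{u\Om_j}\tilde\xi_j$ and $\tilde\eta_j\circ\phi^u=e^{-u\Om_j}\tilde\eta_j$. Take $u=1$.
\end{proof}

\subsection{All normal forms}
The next lemma rests on the classical fact that a conjugacy between two normal forms has only resonant terms; compare \cite[Proposition 2.1]{Ra09} and \cite[\S5]{GS19}.

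\begin{lemma}\label{all}
Up to a linear change of coordinates, every normal form of $\sigma$ is given by
\begin{equation}\label{star}
\xi_j'=e^{\Om_j(Z(\zeta))}\xi_j,\quad \eta_j'=e^{-\Om_j(Z(\zeta))}\eta_j,\qquad 1\leq j\leq p,
\end{equation}
where each $Z_j(\zeta)/\zeta_j$ is a formal power series with constant term $1$.
\end{lemma}

\begin{proof}
Let $\sigma^*=H^{-1}\hat\sigma H$ be a normal form. After conjugating $\sigma^*$ by the linear part of $H$, we may assume that $H$ is tangent to the identity. Then $\sigma^*$, like $\hat\sigma$, has linear part $S$ and commutes with $S$.

Call a monomial term of a formal map resonant if it commutes with $S$. As $S$ is diagonal, a map commutes with $S$ if and only if all its terms are resonant. Let $H_0$ be the sum of the resonant terms of $H$. Suppose that $H=H_0+h+O(d+1)$, where $h\neq0$ is homogeneous of degree $d\geq2$. From $H\sigma^*=\hat\sigma H$ we get
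$$
hS-Sh=\hat\sigma H_0-H_0\sigma^*+O(d+1).
$$
The left-hand side is a non-zero sum of non-resonant terms of degree $d$, while $\hat\sigma H_0$ and $H_0\sigma^*$ commute with $S$. This contradiction shows that $H=H_0$. By \eqref{nr}, $H$ then has the form
$$
\xi_j'=\alpha_j(\zeta)\xi_j,\quad \eta_j'=\beta_j(\zeta)\eta_j,\qquad \alpha_j(0)=\beta_j(0)=1 .
$$
Put $Z_j=\zeta_j\circ H=\alpha_j\beta_j\zeta_j$, and let $\sigma'$ be the map \eqref{star}. Since $\sigma'$ preserves $\zeta$, substitution gives $H\sigma'=\hat\sigma H$. Hence $\sigma^*=\sigma'$.
\end{proof}

\section{Divergence of all normal forms of $\sigma$}\label{secdiv}

\subsection{A divergent series}

\begin{lemma}\label{div}
Let $-b(s)$ be the coefficient of $t^2$ in $a(s,t)$. Then
\begin{equation}\label{b}
b(s)=\sum_{n\geq1}\frac{2n\,s^{2n}}{\delta_n-k_ns},\qquad \delta_n=n\om_2-k_n\om_1,
\end{equation}
and this formal power series diverges.
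\end{lemma}

\begin{proof}
By \eqref{g}, $b=[fD_2Lf]$. The pair $(k,l)$ equals $(-2k_n,2n)$ for $m_n$ and $(2k_n,-2n)$ for $m_n^*$. So by \eqref{L}, the operator $D_2L$ multiplies both monomials by $n/(\delta_n-k_ns)$. A product of two monomials of $f$ has $l=0$ only if it is one of the products $m_nm_n^*=s^{2n}$. Hence $[fm_n]=[fm_n^*]=s^{2n}$, and \eqref{b} follows.

The choice of $k_n$ gives $0<\delta_n<\om_1$. Thus every summand of \eqref{b} has non-negative Taylor coefficients. Keeping only the $n$th summand, we see that the coefficient of $s^{3n}$ in $b$ is at least
$$
\frac{2n\,k_n^n}{\delta_n^{\,n+1}}\geq\frac1{\om_1}\Bigl(\frac{k_n}{\om_1}\Bigr)^n .
$$
Since $k_n\to\infty$, the series diverges.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $M$ be given by Lemma~\ref{real}, so that (i) holds. Suppose that $\sigma$ has a convergent normal form. By Lemma~\ref{all} we may take it in the form \eqref{star}. Taking logarithms for $j=1,2,3$, we find that
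$$
Z_1Z_2,\qquad a(Z_1Z_2,Z_3),\qquad Z_3
$$
are convergent series in $\zeta$. Restrict them to $\zeta=(x,x,y,0,\dots,0)$. There $Z_1Z_2=x^2U(x,y)$ and $Z_3=yV(x,y)$, where $U,V$ converge and $U(0)=V(0)=1$. Thus $\psi=(x\sqrt U,\,yV)$ is a biholomorphic germ of $(\cc^2,0)$, and the composition of $a(x^2,y)$ with $\psi$ converges. Composing with $\psi^{-1}$, we conclude that $a(x^2,y)$ converges. Then so does its coefficient of $y^2$, which is $-b(x^2)$. This contradicts Lemma~\ref{div}. \qed

\subsection{Proof of Theorem~\ref{four}}
Now $p=2$, and Lemma~\ref{real} gives a submanifold $M_t$ satisfying (i) for each $t\in[0,1]$. If its associated map has a convergent normal form, the argument just given, with $\zeta=(x,x)$ and $\psi=x\sqrt{U(x)}$, shows that $a(\cdot,t)$ converges. It remains to find a $t$ for which $a(\cdot,t)$ diverges.

Write $a=\sum_{N\geq1}A_N(t)s^N$ and $b=\sum b_Ns^N$. The coefficient of $t^n$ in $g$ is $O(4n)$ and $s$ has degree $4$, so $A_N$ is a polynomial of degree at most $N$. If $a(\cdot,t)$ converged for all $t\in[0,1]$, the closed sets
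$$
K_C=\{t\in[0,1]\colon |A_N(t)|\leq C^N\text{ for all }N\geq1\},\qquad C=1,2,\dots,
$$
would cover $[0,1]$. By Baire's theorem, some $K_C$ would contain a closed interval of length $r>0$. Lagrange interpolation at $N+1$ points of this interval, with spacing $r/N$, gives for complex $|t|\leq1$
$$
|A_N(t)|\leq C^N\sum_{i=0}^N\frac{2^N}{(r/N)^N\,i!\,(N-i)!}
=\Bigl(\frac{4C}{r}\Bigr)^N\frac{N^N}{N!}\leq\Bigl(\frac{4eC}{r}\Bigr)^N .
$$
The coefficient of $t^2$ in $A_N$ is $-b_N$. Cauchy's inequality then yields $|b_N|\leq(4eC/r)^N$ for all $N$, which contradicts Lemma~\ref{div}. \qed

\begin{rem}
In the example of \cite{GS19}, the frequency map $\zeta\mapsto\Om(\zeta)$ is invertible. That property serves there to single out a unique normal form, and it is not part of the statement of the theorem. Our frequency map has rank less than $p$ by design. In particular, Theorem~\ref{four} makes no claim about submanifolds of $\cc^4$ with an invertible frequency map.
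\end{rem}

\end{document}
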